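# Marked tropical Hurwitz cycles are Cohen–Macaulay wedges of spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hampe proved that tropical double Hurwitz cycles are connected in codimension one. We prove that every $k$-dimensional marked Hurwitz cycle is Cohen–Macaulay and $(k-1)$-connected. No genericity is assumed on the ramification profile or the branch points, and arbitrary powers of psi classes are allowed. Both properties can fail for unmarked cycles. For distinct branch points we also determine exactly when the marked cycle is irreducible.

## 1. Introduction

Fix $x\in\mathbb Z^n\setminus\{0\}$ with $\sum x_i=0$, an integer $N\ge1$, and vectors $p\in\mathbb R^N$ and $a\in\mathbb Z_{\ge0}^N$. In the space of rational tropical stable maps to $\mathbb R$, consider the cycle
$$\tilde{\mathbb H}(x,p,a)=\prod_{j=1}^N\Psi_j^{a_j}\,\mathrm{ev}_j^*(p_j)\cdot\mathcal M^{\rm trop}_{0,N}(\mathbb R,x).$$
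Its dimension is $k=n-2-\sum a_j$, and we assume $k\ge1$. For $a=(1,\dots,1)$ it is the marked Hurwitz cycle $\tilde{\mathbb H}_k(x,p)$ of Bertram, Cavalieri and Markwig [BCM]. The push-forward of $\tilde{\mathbb H}_k(x,p)$ to $\mathcal M_{0,n}^{\rm trop}$ is the unmarked cycle $\mathbb H_k(x,p)$.

### Previously known results

- Hampe [H, Theorem 3.9] proved that $\tilde{\mathbb H}_k(x,p)$, and hence $\mathbb H_k(x,p)$, is connected in codimension one. For distinct $p_j$ he deduced that $\tilde{\mathbb H}_k(x,p)$ is an integer multiple of an irreducible cycle [H, Corollary 3.11]. He computed an example in which the multiple is $2$.
- Cavalieri, Markwig and Ranganathan [CMR] showed that the unmarked cycles are tropicalizations of algebraic Hurwitz loci. This gave a second proof of their connectedness in codimension one.
- Maclagan and Yu [MY] showed that, for tropicalizations of irreducible varieties, connectedness in codimension one survives the deletion of a few facets. Lee [L] proved the analogue for uniquely balanced complexes. With Hampe's corollary, Lee's theorem shows that for distinct $p_j$ one may delete any $k-1$ closed facets of $\tilde{\mathbb H}_k(x,p)$.

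The connectivity statements above all concern connected components. To my knowledge, the higher homotopy groups and the local homology of Hurwitz cycles have not been determined.

### New results

**Theorem A.** For all $x,p,a$ as above, the support $Y$ of $\tilde{\mathbb H}(x,p,a)$ has the following properties.

1. $Y$ is $(k-1)$-connected. Hence it is homotopy equivalent to a (possibly trivial) wedge of $k$-spheres.
2. $Y$ is Cohen–Macaulay over $\mathbb Z$: we have $H_i(Y,Y\setminus\{y\};\mathbb Z)=0$ for all $y\in Y$ and $i\ne k$. Moreover $H^i_c(Y;\mathbb Z)=0$ for $i\neq k$.

**Corollary B.** Let $Z\subset Y$ be a closed polyhedral subset of dimension at most $k-r$, where $2\le r\le k+1$. Then $\tilde H_i(Y\setminus Z;\mathbb Z)=0$ for all $i\le r-2$.

Hampe's theorem is the case $r=2$, $a=(1,\dots,1)$. The facet-deletion theorems strengthen his result in a different direction, and we neither use nor reprove them.

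We also determine the multiple in Hampe's corollary.

**Theorem C.** Let the $p_j$ be distinct, let $\delta=\gcd(x)$, and let $2u$ be the number of odd entries of $x/\delta$. Then $\tilde{\mathbb H}_k(x,p)$ is
$$\delta^{\,n-3-k}\cdot2^{\max(0,\,u-1-k)}$$
times an irreducible cycle. In particular, for $k\le n-4$ it is irreducible if and only if $x$ is primitive and has at most $2k+2$ odd entries.

Section 7 shows that Theorem A is sharp. There we count the spheres when $x$ has one negative entry and all other entries positive. We also exhibit unmarked Hurwitz surfaces that are neither simply connected nor Cohen–Macaulay.

The proof of Theorem A imposes the conditions one at a time and proves a Lefschetz-type statement at each step. This strategy is inspired by Adiprasito and Björner [AB], but we do not use their theorems, since our sections need not be generic or smooth. The bookkeeping is a form of discrete Morse theory [F]. Lemma 4 adapts the shelling of Björner's positive sum systems [B].

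## 2. The cycles as spaces of trees

### 2.1 Types

Let $L$ be a finite set with $|L|\ge3$, and let $x\in\mathbb Z^L$ have sum zero. Write $x(I)=\sum_{i\in I}x_i$, and similarly for other vectors.

A *type* is a tree with leaves labelled by $L$ and all vertices of valence at least $3$. Leaves count as unbounded edges, and $v_i$ denotes the vertex at leaf $i$. We identify an edge with the split $I|I^c$ of $L$ that it induces. We write $T\le T'$, and say that $T'$ *refines* $T$, if every edge of $T$ is an edge of $T'$.

The edge $I|I^c$ has slope $x(I)$ in the direction of $I$. It is *flat* if this slope is zero. We write $v\preceq w$ if all slopes on the path from $v$ to $w$ are nonnegative. Contracting edges preserves $\preceq$.

Let $\mathcal M=\mathcal M^{\rm trop}_{0,L}\times\mathbb R$ be the space of metric trees with a height function $h$ having these slopes. A point of type $T$ is given by the heights of the vertices and the positive lengths of the flat bounded edges. Heights are constant along flat edges and increase strictly along edges of positive slope. The points of type $T$ form a relatively open cone whose dimension is the number of vertices of $T$. Put $h_i=h(v_i)$.

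### 2.2 Decomposition along a path

Let $\ell\ne o$ be leaves, and let $v_\ell=u_0,\dots,u_m=v_o$ be the path between them. The remaining edges at these vertices divide $L\setminus\{\ell,o\}$ into the blocks of a partition $\pi$.

A block $B$ with $|B|\ge2$ gives a *branch* $T_B$. This is a type on $B\cup\{\rho\}$, where the new leaf $\rho$ is the connecting edge and $x_\rho=-x(B)$. It has fewer leaves than $T$.

Let $J_r\subset\pi$ consist of the blocks attached at $u_0,\dots,u_{r-1}$. The slope from $u_{r-1}$ to $u_r$ is
$$-x_\ell-\sum_{B\in J_r}x(B).\tag{1}$$
Contracting edges can only make $\pi$ finer. For fixed $\pi$, a type is the same as a chain $\emptyset\subsetneq J_1\subsetneq\dots\subsetneq J_m\subsetneq\pi$ together with the branches. The order on these types is the product order.

### 2.3 The support

Let $P\subset L$ be a set of leaves with $x_j=0$, called *pins*. Fix $p\in\mathbb R^P$ and $a\in\mathbb Z_{\ge0}^P$. Let $a(v)$ be the sum of the $a_j$ over the pins at $v$.

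A type is a *witness* for $(P,a)$ if $\operatorname{val}(v)\ge3+a(v)$ for all $v$, and no two pins are joined by a path of flat edges. A type is *allowed* if some witness refines it. Define the closed set
$$Y(P,a)=\{y\in\mathcal M:\ y\text{ has allowed type and }h_j=p_j\text{ for all }j\in P\}.$$

**Lemma 1.** For $L=[n]\sqcup P$ with $|P|=N$, the support of $\tilde{\mathbb H}(x,p,a)$ is $Y(P,a)$.

*Proof.* By [KM, Theorem 4.1], the facets of $\prod\Psi_j^{a_j}$ are the types with $\operatorname{val}(v)=3+a(v)$ for all $v$, and their weights are positive. Any type with $\operatorname{val}(v)\ge3+a(v)$ for all $v$ can be refined to such a facet. Indeed, at a vertex with strict inequality we can split off two edges that are not pins with $a_j>0$.

Up to a positive factor, multiplying by $\prod\mathrm{ev}_j^*(p_j)$ is stable intersection with the affine space $\mathrm{ev}^{-1}(p)$. For positive weights, the support of a stable intersection is the union of the intersections of those pairs of closed cells whose directions together span the ambient space [JY, §2]. So we obtain the union of the sets $\sigma\cap\mathrm{ev}^{-1}(p)$ over the closed facets $\sigma$ on which the $h_j$, $j\in P$, are linearly independent. Independence means exactly that no two pins are joined by a flat path. ∎

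### 2.4 A criterion for being allowed

Call a vertex *dead* if all its edges are flat, and *live* otherwise. Let $\nu(v)$ be the number of non-flat edges at $v$. By balancing, $\nu(v)\ge2$ at a live vertex.

Two flat edges lie in the same *zone* if all vertices on the path between them are dead. This relation persists under refinement. A zone is *free* if it contains no pin. A zone *touches* a live vertex if it contains an edge at that vertex, and it then contains exactly one such edge.

For a set $S$ of live vertices of $T$, put
$$s_T(S)=\sum_{v\in S}\bigl(\nu(v)-2-a(v)\bigr)+\#\{\text{free zones touching }S\}.$$

Call a type $T'$ *adapted to $(T,S)$* if both of the following hold.

- $T'$ contains all edges of $T$ at vertices of $S$.
- For each zone $D$ of $T$ touching $S$, the edges of $D$ that are pins or are incident to $S$ lie in a single zone of $T'$.

The type $T$ is adapted, and refinements of adapted types are adapted.

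In an adapted type $T'$, the edges of $T$ at $v\in S$ are the ends of a subtree $T'_v$. A *flat component* of $T'_v$ is a maximal set of its vertices connected by flat edges. Let $\nu(K)$ be the number of non-flat edges at a flat component $K$. For a pin $j$ at a vertex of $S$, let $K_j$ be the flat component carrying $j$.

**Lemma 2.** If some witness $T'$ is adapted to $(T,S)$, then $s_T(S)\ge0$. If $s_T(S)=0$, then every such $T'$ has the following properties.

- (a) Each $K_j$ is a single vertex.
- (b) Every other flat component $K$ of a tree $T'_v$ has $\nu(K)=2$.
- (c) Every free zone of $T$ touching $S$ contains an end of some $T'_v$ that is attached to some $K_j$.

*Proof.* Each $T'_v$ is connected and has a non-flat end. So balancing gives $\nu(K)\ge2$ for all its flat components. Contracting these components and deleting the flat ends shows that
$$\sum_{K\subset T'_v}(\nu(K)-2)=\nu(v)-2.$$
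The $K_j$ are distinct because $T'$ is a witness.

Let $F_j$ be the set of flat ends at $K_j$ other than $j$. Counting the edges leaving $K_j$ gives $\nu(K_j)+|F_j|+1\ge a_j+3$. Equality is possible only if $K_j$ is a single vertex.

If $e\in F_j$, the zone of $e$ in $T$ is free, since otherwise $j$ would be joined to another pin by a flat path in $T'$. For the same reason, edges of $F_i$ and $F_j$ lie in different zones of $T$ when $i\ne j$. Distinct edges of a single $F_j$ also lie in different zones, since they meet at a live vertex of $T$. Therefore
$$\sum_{v\in S}a(v)\le\sum_j(\nu(K_j)-2)+\sum_j|F_j|\le\sum_{v\in S}(\nu(v)-2)+\#\{\text{free zones touching }S\}.$$
Equality throughout forces (a), (b) and (c). ∎

**Lemma 3.** A type $T$ is allowed if and only if:

- (i) no zone contains two pins;
- (ii) $\operatorname{val}(v)\ge3+a(v)$ at every dead vertex;
- (iii) $s_T(S)\ge0$ for every set $S$ of live vertices.

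*Proof.* Conditions (i) and (ii) pass from a witness to its contractions, and (iii) follows from Lemma 2.

Conversely, assume (i)–(iii). By Hall's marriage theorem, we can assign to each live vertex $v$ exactly $\max(0,a(v)+2-\nu(v))$ free zones touching it, using no zone twice.

Fix a live vertex $v$. List its non-flat edges and its edges in the zones assigned to it as $e_1,\dots,e_r$, in order of increasing outgoing slope. Then $r\ge a(v)+2$. The slopes sum to zero and are not all zero, so every proper nonempty initial sum is negative. Replace $v$ by a spine from $e_1$ to $e_r$, with $e_2,\dots,e_{r-1}$ attached in order. No edge of the spine is flat.

For each pin $j$ at $v$ with $a_j>0$, merge $a_j$ consecutive spine vertices and attach $j$ there, using disjoint groups for different pins. Attach each remaining flat edge of $v$ at its own new vertex on the spine.

After doing this at all live vertices, the valence conditions hold. Zones of $T$ are now joined by flat paths only at spine vertices. Such a vertex joins only assigned zones and at most one pin. Each assigned zone is free and is joined to other zones at no more than one vertex. By (i), no flat path joins two pins. So we have constructed a witness. ∎

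## 3. Good posets

Consider finite posets equipped with an integer function $\dim$. Call such a poset *$d$-good* if it has a linear extension that can be cut into consecutive pieces of two kinds:

- a single element of dimension $d$;
- a pair $\sigma<\tau$ with $\dim\tau=\dim\sigma+1$.

The empty poset is $d$-good for every $d$. We use three facts.

**(G1)** If all fibres of an order-preserving map are $d$-good, so is its source. To see this, list the fibres along a linear extension of the target.

**(G2)** The product of a $d$-good and a $d'$-good poset, with dimensions added, is $(d+d')$-good. By (G1) it suffices to check a product of two pieces, which is immediate.

**(G3)** Let $K'\subset K$ be finite polytopal complexes. If the cells of $K$ outside $K'$ form a $d$-good poset, then $(K,K')$ is $(d-1)$-connected. Indeed, adding a pair is an elementary expansion, and adding a single element attaches a $d$-cell.

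Now let $E$ be a finite set with real weights $w$. Let $\theta\ge\max(0,w(E))$ and $0\le b<|E|$. A *$b$-chain* of dimension $m\ge0$ is a sequence
$$\emptyset=J_0\subsetneq J_1\subsetneq\dots\subsetneq J_m\subset E\quad\text{with }|J_m|\le b.$$
Chains are ordered by inclusion.

**Lemma 4.** The following posets are $b$-good.

1. The $b$-chains that contain a prescribed family of sets and satisfy $w(J_r)\le\theta$ for all $r$.
2. The $b$-chains with $E_1\subset J_m$ and $w(J_r)<\theta$ for all $r\ge1$. Here we assume $w\not\equiv0$, and $E_1$ is a given set of elements of positive weight.

*Proof.* Order $E$ by increasing weight, with one exception. If all weights are positive in case 2, the weight inequalities hold automatically. We may then assume $E_1\ne E$, and we choose any order whose least element is outside $E_1$. Thus in case 2 the least element is never in $E_1$.

Associate a word to each chain by listing $J_1,\ J_2\setminus J_1,\ \dots,\ E\setminus J_m$, each in increasing order. Deleting members of the chain cannot increase this word lexicographically. By (G1) we may fix a word that comes from our poset.

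All initial segments of this word of lengths $1,\dots,b$ satisfy the weight inequality. This is automatic in the exceptional case. Otherwise, the partial sums across each listed set form a convex sequence whose end values are at most $\theta$. An interior value can equal $\theta$ only if the sequence is constant. In case 2 that would force its two ends to be $\emptyset$ and $E$, and hence $w\equiv0$.

Record a chain by $A=\{|J_1|,\dots,|J_m|\}$. The $b$-chains with our word correspond to the sets $A$ with $\mathrm{Des}\subset A\subset[b]$, where $\mathrm{Des}$ is the descent set of the word.

In case 1, and in case 2 with $E_1=\emptyset$, the fibre is an interval $\{A:A_0\subset A\subset[b]\}$. If $A_0=[b]$, it is one element of dimension $b$. Otherwise choose $g\in[b]\setminus A_0$. The fibres of $A\mapsto A\setminus\{g\}$ are pairs, so (G1) applies.

In the remaining case, let $q$ be the position of the last letter from $E_1$. The extra condition is that $A$ meets $[q,b]$. If $\mathrm{Des}$ meets $[q,b]$, we again have an interval. If not, the word increases from position $q$ onward. It cannot also decrease all the way to position $q$, because that letter is not the least element of $E$. So some $g<q$ lies outside $\mathrm{Des}$, and we pair using $g$ as before. ∎

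## 4. Proof of Theorem A(1)

In this section $x\neq0$. Let $c\in\mathbb Z_{\ge0}^L$ be supported on leaves with $x_j=0$. We now regard the leaves with $c_j>0$ as the pins, and call a vertex *pinned* if it carries a pin. Let $R(c)\subset\mathcal M$ be the closed set of points such that:

- there is no flat bounded edge;
- $h_j=p_j$ for every pin $j$;
- $\operatorname{val}(v)-2\ge c(v)$ for every vertex $v$.

Put $d(c)=|L|-2-c(L)$. The points of $R(c)$ of a given type form a cell whose dimension is the number of unpinned vertices. This cell is nonempty exactly when the type satisfies the first and third conditions, pins at a common vertex have equal heights, and the prescribed heights of distinct pinned vertices increase strictly along $\preceq$.

Shrinking all flat bounded edges is a deformation retraction of $Y(P,a)$. In a type without such edges, every vertex is live and every zone is a single leaf. Lemma 3 therefore shows that the retract is $R(c)$, where $c_j=a_j+1$ on $P$ and $c_j=0$ elsewhere. For this $c$ we have $d(c)=k$.

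**Lemma 5.** Let $c_\ell=0$ and $t\in\mathbb R$. If $x_\ell\le0$, the types whose cell in $R(c)$ meets $\{h_\ell>t\}$ in a nonempty bounded set form a $d(c)$-good poset. The same holds for $\{h_\ell<t\}$ if $x_\ell\ge0$.

*Proof.* The two statements are exchanged by negating $x$, $h$ and $p$, so assume $x_\ell\le0$.

Let $\mathcal C$ be the set of types occurring in $R(c)$ in which every $\preceq$-maximal vertex is pinned, and every $\preceq$-minimal vertex other than $v_\ell$ is pinned. Order the pins totally, compatibly with their heights. For $T\in\mathcal C$, let $\iota(T)$ be the first pin $i$ with $v_\ell\preceq v_i$. The map $\iota$ is order-preserving. Put $\mathcal C_i=\iota^{-1}(i)$.

The poset in the lemma is $\bigcup_{p_i>t}\mathcal C_i$. By (G1) it suffices to prove that each $\mathcal C_i$ is $d(c)$-good. We do this by induction on $|L|$.

Decompose $T\in\mathcal C_i$ along the path from $\ell$ to $i$. By (G1) we may fix the partition $\pi$, and we may assume that it occurs. The path ascends strictly. By the choice of $i$, its only pinned vertex is $v_i$.

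Let $Q$ consist of $i$ and the pins that are singleton blocks of $\pi$. These are exactly the pins at $v_i$. Let $E$ be the set of the other blocks, with weights $w(B)=x(B)$. Then $w(E)=\theta:=-x_\ell\ge0$. Also $w\not\equiv0$, because $x\ne0$ and there are no flat bounded edges.

By (1), the path corresponds to a chain in $E$ with $w(J_r)<\theta$ for $r\ge1$. The valence condition at $v_i$ reads
$$|J_m|\le b:=|E|-1+|Q|-c(Q),$$
and $b<|E|$.

The remaining conditions for $T\in\mathcal C_i$ concern the branches $T_B$, for which we set $c_\rho=0$.

- If $x(B)<0$, the branch leaves the path downward. The cell of $T_B$ must meet $\{h_\rho<p_i\}$ in a nonempty bounded set.
- If $x(B)>0$, the branch leaves the path upward. Then $T_B$ must lie in one of the sets $\mathcal C_{i'}$ with $i'>i$, formed for the branch with distinguished leaf $\rho$. If $p_{i'}=p_i$, the branch must not be attached at $v_i$.

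These conditions are necessary by the definition of $\mathcal C_i$. They are also sufficient. Indeed, an ascending path between pins in different branches starts in a downward branch below height $p_i$ and ends in an upward branch at height at least $p_i$.

Let $E_1$ be the set of upward branches with $p_{i'}=p_i$. Contraction can only enlarge $E_1$, so by (G1) we may fix it as well. The resulting poset is a product. One factor is the poset of Lemma 4(2). There is one further factor for each branch, and by induction and (G1) it is $(|B|-1-c(B))$-good. Since
$$b+\sum_{B\in E}\bigl(|B|-1-c(B)\bigr)=|L|-2-c(L),$$
and singleton blocks contribute zero to the sum, (G2) completes the induction. ∎

Write $\mathbf e_j$ for the $j$-th unit vector.

**Proposition 6.** If $x_j=0$, the pair $(R(c),R(c+\mathbf e_j))$ is $(d(c)-1)$-connected.

*Proof.* Subdivide $R(c)$ along $h_j=p_j$. Then $R(c+\mathbf e_j)$ is a subcomplex, and no cell contains a line. An unbounded polyhedron containing no line deformation retracts onto its boundary. Hence both complexes deformation retract onto their subcomplexes of bounded cells.

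The bounded cells outside $R(c+\mathbf e_j)$ form three families:

1. those with $h_j=p_j$ and $\operatorname{val}(v_j)-2=c(v_j)$;
2. those with $h_j>p_j$;
3. those with $h_j<p_j$.

No cell is a face of a cell in an earlier family. By (G1) and (G3), it suffices to show that each family is $d(c)$-good. The last two families are empty if $c_j>0$, and are covered by Lemma 5 if $c_j=0$.

In the first family, use (G1) to fix the partition of $L$ given by the edges at $v_j$. What remains is a product over the blocks $B$ with $|B|\ge2$. The factor for $B$ is the poset of Lemma 5 for that branch, with the condition $h_\rho>p_j$ if $x(B)>0$ and $h_\rho<p_j$ if $x(B)<0$. We conclude by (G2), since
$$\sum_{|B|\ge2}\bigl(|B|-1-c(B)\bigr)=|L|-\operatorname{val}(v_j)-c(L)+c(v_j)=d(c).\qquad∎$$

The space $R(0)$ is a cone, so it is contractible. Increase $c$ one unit at a time until $R(c)$ is the retract of $Y(P,a)$. Before each step $d(c)\ge k+1$, so each inclusion is $k$-connected by Proposition 6. Hence $Y(P,a)$ is $(k-1)$-connected. A $(k-1)$-connected complex of dimension $k$ is homotopy equivalent to a wedge of $k$-spheres. This proves Theorem A(1). ∎

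## 5. Proof of Theorem A(2)

A *window* is a finite intersection of open subsets of $\mathcal M$ of the following kinds.

- **(W1)** $\{h_i>t\}$ with $x_i\le0$, or $\{h_i<t\}$ with $x_i\ge0$.
- **(W2)** The set where a given split is an edge.
- **(W3)** The set where two given distinct splits are edges in the same zone.

The whole space counts as a window. Say that a closed set $X\subset\mathcal M$ has *depth at least $d$* if $H^i_c(X\cap U;G)=0$ for all $i<d$, all windows $U$ and all abelian groups $G$.

The next proposition extends the classical Cohen–Macaulay property of the space of trees, for which see [TZ].

**Proposition 7.** $\mathcal M$ has depth at least $|L|-2$.

*Proof.* **Step 1: windows without (W3).** Suppose we are given real numbers $\alpha_i$ for the leaves with $x_i\le0$, real numbers $\beta_i$ for the leaves with $x_i\ge0$, and a set $\Sigma$ of splits. Let $\mathcal A$ be the poset of types that contain $\Sigma$ and satisfy
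$$\alpha_i<\beta_{i'}\quad\text{whenever }v_i\preceq v_{i'}\text{ and both numbers are defined}.\tag{2}$$
The dimension of a type is now its number of vertices.

The types whose cones meet a window without (W3) form such a poset. Take the $\alpha_i$ and $\beta_i$ to be the lower and upper bounds on $h_i$, replacing absent bounds by sufficiently distant ones.

We prove by induction on $|L|$ that $\mathcal A$ is $(|L|-2)$-good. If $x=0$, then $\mathcal A$ is empty or consists of all types containing $\Sigma$. The latter poset also arises from a nonzero $x$, with all $\alpha_i=0$ and $\beta_i=1$. So we may choose a leaf $\ell$ with $x_\ell<0$. By decreasing the $\beta_i$ slightly, we may assume that they are distinct.

Every type has a leaf $o$ with $x_o\ge0$ and $v_\ell\preceq v_o$. Indeed, by balancing, a walk entering along $\ell$ can always continue along an edge of nonnegative slope. Choose such an $o$ with $\beta_o$ least. This least value is an order-preserving function of the type. By (G1) we may fix $o$, and then fix the partition $\pi$ along the path from $\ell$ to $o$.

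Given $v_\ell\preceq v_o$, condition (2) and the minimality of $\beta_o$ are together equivalent to the following, wherever the numbers are defined:

- $\alpha_i<\beta_o$ whenever $v_i\preceq v_o$;
- $\beta_i\ge\beta_o$ whenever $v_\ell\preceq v_i$;
- (2) holds for leaves in the same block.

For leaves attached directly to the path, these conditions do not depend on the type. For a branch, they are condition (2) for $T_B$, where we put $\beta_\rho=\beta_o$ if $x_\rho\ge0$, and $\alpha_\rho=\beta_o-\varepsilon$ if $x_\rho\le0$, with $\varepsilon>0$ small.

Each split in $\Sigma$ prescribes a member of the chain, prescribes an edge of a branch, or is already decided by $\pi$. So a nonempty fibre is a product of posets of the form $\mathcal A$ for the branches and a poset of chains. By (1), the latter is the poset of Lemma 4(1), with $E=\pi$, $\theta=-x_\ell$ and $b=|\pi|-1$. The path has $m+1$ vertices, and
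$$1+(|\pi|-1)+\sum_{B\in\pi}(|B|-1)=|L|-2.$$
Thus (G2) completes the induction.

Each cone of $\mathcal A$ meets the window in a relatively open convex subset. The window therefore has a filtration by closed subsets in which each difference is homeomorphic either to $\mathbb R^{|L|-2}$ or to a closed half-space. A closed half-space has no compactly supported cohomology. The required vanishing follows.

**Step 2: general windows.** We induct on the number of conditions (W3). Let $U$ be obtained from a window $U_0$ by requiring $e$ and $e'$ to lie in one zone.

The edges leaving the path between $e$ and $e'$ define a partition $\pi$ of the leaves lying between them. Let $U_\pi\subset U$ be the corresponding subset. Listing partitions from fine to coarse gives a filtration of $U$ by closed subsets with differences $U_\pi$. It suffices to treat one nonempty $U_\pi$.

Record the positions of the attaching points along the path as a point of $\mathbb R^\pi/\mathbb R(1,\dots,1)$. All vertices of the path are dead. So changing these positions changes no height $h_i$, and does not affect whether two existing edges lie in one zone. The only conditions on the positions are that certain edges of the path exist. These define an open convex cone $C$, and $U_\pi\cong C\times Z$ for some space $Z$.

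Choose a chamber $C'\subset C$ in which the attaching points have one fixed strict order. Then $U_\pi\cong C'\times Z$. The latter set is obtained from $U_0$ by prescribing $e$, $e'$, the edges of the path and the edges leaving it. It is a window with fewer conditions (W3), so induction applies. ∎

**Lemma 8.** Let $X'\subset X$ be closed subsets of $\mathcal M$, and let $X$ have depth at least $d$. If $X\setminus X'$ is a finite disjoint union of intersections of $X$ with windows, then $X'$ has depth at least $d-1$.

*Proof.* Windows are closed under intersection. Now use the exact sequence
$$H^i_c(X\cap U)\to H^i_c(X'\cap U)\to H^{i+1}_c((X\setminus X')\cap U).\qquad∎$$

We apply Lemma 8 first to the point conditions. By Lemma 3, a type is allowed for $(P,0)$ exactly when no zone contains two pins. Let $j\notin P$ with $x_j=0$. The complement of $Y(P\cup\{j\},0)$ in $Y(P,0)$ is the disjoint union of the intersections of $Y(P,0)$ with the windows
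$$\{h_j>p_j\},\qquad\{h_j<p_j\},\qquad\{i\text{ and }j\text{ lie in one zone}\}\quad(i\in P,\ p_i=p_j).$$
Starting from $Y(\emptyset,0)=\mathcal M$, we find that
$$Y(P,0)\text{ has depth at least }|L|-2-|P|.\tag{3}$$

The next lemma handles the psi classes.

**Lemma 9.** For $j\in P$, the set $W=Y(P,a)\setminus Y(P,a+\mathbf e_j)$ is a finite disjoint union of intersections of $Y(P,a)$ with windows.

*Proof.* For $y\in W$ of type $T$ we construct a window $U_T\ni y$ with this property: every $y'\in Y(P,a)\cap U_T$ lies in $W$, and its type $T'$ satisfies $U_{T'}=U_T$. The distinct sets $Y(P,a)\cap U_T$ then partition $W$.

*Suppose $v_j$ is dead.* By Lemma 3, $\operatorname{val}(v_j)=3+a_j$. Let $U_T$ prescribe the edges at $v_j$. In $T'$ these edges bound a subtree with $3+a_j$ ends, which contains a vertex of valence at least $3+a_j$. So this subtree is a single dead vertex, and the property follows.

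*Suppose $v_j$ is live.* By Lemma 3, some set $S\ni v_j$ has $s_T(S)=0$. The function $s_T$ is nonnegative and submodular, so the sets on which it vanishes are closed under intersection. Let $S$ be the smallest such set containing $v_j$. Let $U_T$ be the set of points whose type is adapted to $(T,S)$. This is a window.

Take $y'\in Y(P,a)\cap U_T$, of type $T'$. Replacing $a$ by $a+\mathbf e_j$ changes $s_T(S)$ to $-1$. By Lemma 2, no witness for $(P,a+\mathbf e_j)$ refines $T'$. Hence $y'\in W$.

We next show that $T'_v$ is a single vertex for each $v\in S$. Choose a witness $T''\ge T'$ for $(P,a)$. Conclusions (a)–(c) of Lemma 2 apply to $T''$. Let $t$ be the height of $v$ in $y$. We claim:

> $(*)$ Every flat end $e$ of $T''_v$ is joined by a flat path in $T''$ to a pin $i$ with $p_i=t$. If $e$ is not attached to one of the components $K_{i'}$, this pin lies beyond $e$ as seen from $T''_v$.

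If the zone of $e$ in $T$ contains a pin, this follows from adaptedness. If the zone is free, then by (c) it contains an end attached to some $K_i$, where $i$ is a pin at some $w\in S$. The zone touches both $v$ and $w$, so $p_i=t$, and adaptedness gives the flat path. If $w=v$, that end is $e$ itself. Otherwise $i$ lies beyond $e$. This proves $(*)$.

Suppose a vertex of $T'_v$ has height different from $t$ in $y'$. Take a vertex of $T''_v$ that contracts to it, and let $K$ be its flat component. By $(*)$, $K$ has no flat end. Then $K$ carries no pin and $\nu(K)\ge3$, contradicting (b). So all internal edges of $T'_v$ are flat.

If there is such an edge, some flat component $K$ of $T''_v$ has at least two vertices, so at least four edges leave $K$. By (a), $K$ carries no pin, and by (b) only two of these edges are non-flat. So $K$ has two flat ends. By $(*)$ they lead to two different pins, which are then joined by a flat path. This is impossible in a witness. Hence $T'_v$ is a single vertex.

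We may therefore regard $S$ as a set of vertices of $T'$, with the same incident edges. Adaptedness gives a surjection from the zones of $T$ touching $S$ to the zones of $T'$ touching $S$. A zone containing a pin maps to the zone containing that pin.

Two zones containing pins cannot be identified, by Lemma 3(i). If a free zone were identified with another zone or acquired a pin, we would have $s_{T'}(S)<s_T(S)=0$, contradicting Lemma 3(iii). So the surjection is a bijection preserving pins. It follows that $s_{T'}=s_T$ on subsets of $S$. Thus $S$ is also the set chosen for $T'$, and $U_{T'}=U_T$. ∎

By (3) and Lemmas 8 and 9, the set $Y=Y(P,a)$ has depth at least $|L|-2-|P|-\sum a_j=k$. Taking $U=\mathcal M$ gives the assertion about $H^*_c(Y)$.

For $y\in Y$, let $U$ prescribe all edges of the type of $y$. Then $Y\cap U$ is the open star of $y$, so
$$H^i(Y,Y\setminus\{y\};G)\cong H^i_c(Y\cap U;G)=0\qquad(i<k)$$
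for every $G$. The universal coefficient theorem gives the vanishing of integral local homology below degree $k$. Above degree $k$ all these groups vanish for dimension reasons. This proves Theorem A(2). ∎

*Proof of Corollary B.* Subdivide $Y$ so that $Z$ is a subcomplex. By Theorem A(2), the link of an $m$-cell has reduced homology only in degree $k-m-1$. Add the open cells of $Z$ back to $Y\setminus Z$ in order of decreasing dimension. By excision, adding an $m$-cell has relative homology only in degree $k-m\ge r$. Thus $H_i(Y,Y\setminus Z)=0$ for $i<r$. Now use Theorem A(1) and the long exact sequence of the pair. ∎

## 6. Proof of Theorem C

Let $a=(1,\dots,1)$ and let the $p_j$ be distinct, so that $N=n-2-k$. A point of the cycle is a tree with $n$ leaves, a height function, and a chosen vertex $q_j$ at each height $p_j$. By [H, Corollary 3.11] the cycle is an integer multiple of an irreducible cycle. This multiple is the greatest common divisor $g$ of its weights.

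A facet corresponds to a trivalent tree with marked vertices. Its weight is the gcd of the maximal minors of the matrix expressing the differences $h(q_j)-h(q_1)$, $j\ge2$, in the edge lengths [BCM, Lemma 4.4].

Choose $N-1$ bounded edges and contract the others. If two marked vertices become equal, the corresponding minor is zero. Otherwise it is, up to sign, the product of the chosen slopes.

Conversely, take a type on $[n]$ with exactly $N-1$ bounded edges, none flat. Marking its $N$ vertices along a linear extension of $\preceq$ gives a point of the cycle. The product of its slopes is, up to sign, a minor for any facet containing that point. Hence
$$g=\gcd_T\ \prod_{e\text{ bounded}}|\operatorname{slope}(e)|,$$
where $T$ runs over the types on $[n]$ with $n-3-k$ bounded edges. These are the types obtained from trivalent ones by contracting $k$ edges. After factoring out $\delta^{n-3-k}$, we may assume that $x$ is primitive.

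We build trivalent trees by repeatedly joining two entries of $x$ and replacing them by their sum, until three entries remain. The sums are the slopes of the bounded edges.

*Odd primes $q$.* A vector of length at least three that is nonzero modulo $q$ has two entries whose sum is nonzero modulo $q$. Joining such a pair at each step gives a tree with all bounded slopes prime to $q$. So $q\nmid g$.

*The prime $2$.* In a trivalent tree, the edges of odd slope form $u$ vertex-disjoint paths between leaves. Connecting these paths takes at least $u-1$ bounded edges of even slope. At least $u-1-k$ of them survive the contraction of $k$ edges. So $2^{\max(0,u-1-k)}$ divides $g$.

For the opposite bound, join an even entry to an odd entry whenever an even entry exists. Otherwise there are at least four odd entries, and we join two that are congruent modulo $4$. A step of the second kind creates a slope congruent to $2$ modulo $4$ and removes two odd entries. It therefore occurs at most $u-1$ times. Now contract $k$ edges, taking the even ones first. The resulting product has $2$-adic valuation at most $\max(0,u-1-k)$. ∎

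For $x=(1,1,1,1,1,-5)$ and $k=1$ the formula gives $2$, as computed in [H, Example 3.12].

## 7. Sharpness

**Proposition 10.** Suppose $x_1,\dots,x_{n-1}>0$ and $p_1<\dots<p_N$. Then $\tilde{\mathbb H}_k(x,p)$ is homotopy equivalent to a wedge of $(-1)^k(\chi-1)$ spheres of dimension $k$, where
$$\chi=(n-1)!\,[z^{n-1}]\left(\bigl(1-(1+z)e^{-z}\bigr)\frac{d}{dz}\right)^{N}e^z.$$

*Proof.* By Theorem A it suffices to show that $\chi$ is the Euler characteristic. Root the trees at leaf $n$, so that heights increase away from the root. Moving each vertex height linearly to the nearest point of $[p_1,p_N]$ is a deformation retraction onto a compact polyhedral set. Let $F_N(z)$ be the exponential generating function of its Euler characteristic, with $z$ marking the non-root leaves. Then $F_1=e^z-1-z$.

We use the additivity and multiplicativity of the compactly supported Euler characteristic. Consider rooted trees with all vertices in a given open interval, including the tree with no vertex. Each type contributes $(-1)^{\#\text{vertices}}$. Their generating function satisfies $G=z-(e^G-1-G)$, so $G=\log(1+z)$.

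To pass from $N$ to $N+1$, first grow such a tree in $(p_N,p_{N+1})$ on each non-root leaf. Then, at height $p_{N+1}$, let each resulting leaf either continue or split, and choose one of the splitting vertices. This gives
$$F_{N+1}(z)=(F_N\circ G)'(e^z-1)\cdot(e^z-1-z)=\bigl(1-(1+z)e^{-z}\bigr)F_N'(z).\qquad∎$$

The number of spheres is $n-2$ for $N=2$, and $1+2^{n-3}(n-1)(n-4)$ for $N=3$. So the connectivity in Theorem A(1) cannot be improved for any $k$.

**Proposition 11.** Let $n=7$ and $p=(0,1,3)$. For every $x$, the unmarked surface $\mathbb H_2(x,p)$ is neither Cohen–Macaulay nor simply connected.

*Proof.* The support of this surface consists of the curves having three vertices with successive height differences $1$ and $2$.

Take the caterpillar tree whose leaves are attached in order of increasing $x_i$. Its five vertices have strictly increasing heights. The successive height differences $d_1,\dots,d_4$ are coordinates on its cone, which is open in $\mathcal M^{\rm trop}_{0,7}$.

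At the point $y=(1,2,1,2)$ the heights are $0,1,3,4,6$ up to translation. Only the first three and the last three vertices have the required differences. So near $y$ the surface is
$$\{d_1=1,\ d_2=2\}\cup\{d_3=1,\ d_4=2\}.$$
These two planes meet only at $y$. The link of $y$ is disconnected, so the surface is not Cohen–Macaulay. The complement of $y$ is connected, because the surface is connected in codimension one [H, Theorem 3.9]. The Mayer–Vietoris sequence then gives $H_1\neq0$. ∎
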